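\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\conv}{\mathbin{\underline{\ast}}}
\begin{document}

\title{A Short Proof of the Thom-Sebastiani Theorem in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_1$ and $f_2$ be functions with isolated critical points on smooth
schemes over a perfect field of characteristic $p$. A theorem of Fu
identifies the $\ell$-adic vanishing cycles of $f_1(z_1)+f_2(z_2)$ with the
local convolution of those of $f_1$ and $f_2$. We deduce this theorem from
the ordinary K\"unneth formula for two families of projective hypersurfaces.
No Fourier transformation, K\"unneth formula for nearby cycles, or theory of
nearby cycles over general bases is needed.
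\end{abstract}

\section*{Introduction}

Let $f_1$ and $f_2$ be holomorphic germs with isolated critical points.
Sebastiani and Thom \cite{ST} computed the vanishing cohomology of
$f_1(z_1)+f_2(z_2)$, with its monodromy, as a tensor product. In \'etale
cohomology the tensor product carries the wrong Galois action, and Deligne
proposed a local convolution product in its place. According to
\cite[Introduction]{I}, he sketched a proof in a seminar by compactifying
$f_1\times f_2$ and the addition map, but it was not written up.

In \cite{F}, Fu proves the convolution formula in characteristic $p$. He
establishes a stationary phase formula for isolated critical points, applies
Gabber's K\"unneth formula for nearby cycles, and inverts Laumon's local
Fourier transformation. For complexes he also needs an extension theorem
from the local field to $\mathbb G_m$ and the global Fourier transformation.

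In \cite{I}, Illusie proves a more general statement. He works in oriented
products of topoi and uses a K\"unneth formula for nearby cycles over general
bases, of which Zheng gives a simpler proof in the appendix to \cite{I}. To
apply that formula one must know that these nearby cycles commute with
arbitrary base change, and this is taken from Orgogozo's work \cite{O}. The
recent motivic theorem of Descombes and Scholbach \cite{DS} is for
characteristic $0$.

We show that Fu's theorem follows from the K\"unneth formula for proper
morphisms. Cup product gives a canonical morphism from the convolution to the
vanishing cycles of the sum. In suitable local coordinates, each $f_i$ is a
polynomial with Fermat leading form, so it extends to a projective family
with finitely many critical points over $0$. For the product of the two
families, the K\"unneth isomorphism induces the direct sum of our canonical
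morphisms over all pairs of critical points. Hence each of them is an
isomorphism. Vanishing cycles are taken only over a trait, and the facts
about them that we use are the four classical ones listed in \S 1.

The ingredients have precedents. Cup product is also the source of the
isomorphism in \cite{I}. The triangle (\ref{triangle}), the formula
(\ref{stalk}), and the device of testing a local morphism by summing over the
critical points of a projective model occur in \cite[\S 3]{F}, where they
serve to prove the stationary phase formula. Lemma \ref{model} is an explicit
variant of \cite[XVI 2.5]{SGA7}. Its proof is Tougeron's finite determinacy
argument \cite{T}, followed by a compactification of a kind familiar over
$\mathbb C$ (see \cite{B}, \cite{SS}). Our contribution is to apply the
summation device directly to the convolution morphism. We have not seen
Deligne's sketch, and it may overlap with this argument. No result of
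\cite{F} or \cite{I} is assumed.

\section{Main result}

Fix a perfect field $k$ of characteristic $p$ and a prime $\ell\neq p$. As in
\cite{F}, we use the categories $D^b_c(-,\Ql)$ of \cite[1.1]{D}, under the
finiteness hypothesis on the Galois cohomology of $k$ that makes them
triangulated. This hypothesis has no other role. The letter $\Lambda$ denotes
a ring $R/\lambda^m$, where $R$ is the ring of integers of a finite extension
of $\mathbb Q_\ell$ and $\lambda$ is a uniformizer. We write $D_{ctf}$ for
the constructible complexes of finite Tor-dimension, and often omit
restrictions of complexes from the notation.

For a $k$-rational point $y$ of a $k$-scheme $Y$, let $Y_{(y)}$ be the
henselization. Put
$$S=(\mathbb A^1_k)_{(0)},\qquad T=(\mathbb A^2_k)_{(0,0)}.$$
Let $\iota:\mathrm{Spec}\,k\to S$ and $j:\eta\to S$ be the closed and generic
points, and let $\bar\eta$ be the spectrum of a separable closure of
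$k(\eta)$. The projections and the addition induce $p_1,p_2,a:T\to S$. For
complexes $M_1,M_2$ on $S$, we write $M_1\boxtimes M_2$ for the complex
$p_1^*M_1\otimes^Lp_2^*M_2$ on $T$. For a morphism $g$ to $S$, let $R\Phi_g$
be the vanishing cycles functor of \cite[XIII]{SGA7}. For a morphism to
$\mathbb A^1_k$, the same symbol refers to its base change to $S$.

The convolution of two complexes on $\eta$ is
$$\mathcal V_1\conv\mathcal V_2
=R\Phi_a(j_!\mathcal V_1\boxtimes j_!\mathcal V_2)_{(0,0)}.$$
For representations $V_1,V_2$ of $\mathrm{Gal}(\bar\eta/\eta)$, Laumon's
convolution \cite[2.7.2]{L} is $V_1\ast V_2=H^1(V_1\conv V_2)$. The following
is \cite[Theorem 1.2]{F}.

\begin{theorem}\label{main}
For $i=1,2$, let $f_i:X_i\to\mathbb A^1_k$ be a flat $k$-morphism of finite
type with $X_i$ regular, smooth outside a $k$-rational point
$x_i\in f_i^{-1}(0)$, and let $K_i\in D^b_c(X_i,\Ql)$ have lisse cohomology
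sheaves. Put $X=X_1\times_kX_2$, $x=(x_1,x_2)$, $K=K_1\boxtimes^LK_2$ and
$f(z_1,z_2)=f_1(z_1)+f_2(z_2)$.

(i) The scheme $X$ is regular, and $f$ is smooth outside $x$.

(ii) There is a canonical isomorphism in $D^b_c(\eta,\Ql)$
$$R\Phi_{f_1}(K_1)_{x_1}\conv R\Phi_{f_2}(K_2)_{x_2}\cong R\Phi_f(K)_x.$$

(iii) If the $K_i$ are lisse sheaves, $n_i=\dim\mathcal O_{X_i,x_i}$ and
$n=n_1+n_2$, there is a canonical isomorphism of
$\mathrm{Gal}(\bar\eta/\eta)$-modules
$$R^{n_1-1}\Phi_{f_1}(K_1)_{x_1}\ast R^{n_2-1}\Phi_{f_2}(K_2)_{x_2}
\cong R^{n-1}\Phi_f(K)_x.$$
\end{theorem}

We use the following facts, all for coefficients in $\Lambda$.
\begin{itemize}
\item[(A)] \emph{Proper base change and the K\"unneth formula.} Derived
direct images by proper morphisms commute with base change and with external
tensor products (\cite[XII 5.1, XVII 5.4.3]{SGA4}).
\item[(B)] \emph{Local acyclicity of smooth morphisms.} If $B$ is a constant
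sheaf, then $R\Phi_g(B)$ vanishes wherever $g$ is smooth
(\cite[XV 2.1]{SGA4}).
\item[(C)] \emph{Artin's vanishing theorem.} A sheaf on an affine scheme of
finite type and dimension $\leq d$ over a separably closed field has no
cohomology in degrees $>d$ (\cite[XIV 3.2]{SGA4}). This is needed only for
(iii).
\item[(D)] \emph{Finiteness.} For morphisms of finite type, nearby and
vanishing cycles preserve $D_{ctf}$ and commute with derived reduction of
coefficients (\cite[Th.\ finitude 3.2]{SGA45}, \cite[XIII 2.1.13]{SGA7}).
This is already needed to define the $\ell$-adic objects in the theorem.
\end{itemize}

\section{Use of the K\"unneth morphism}

We first construct the morphism in (ii) with coefficients in $\Lambda$. All
our constructions commute with the extension of $k$ to an algebraic closure,
which turns henselizations at rational points into strict henselizations. So
we may make this extension whenever we check that a morphism is invertible.

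Let $\epsilon:S\to\mathrm{Spec}\,k$ be the structure morphism. Since $S$ is
henselian with residue field $k$, we have $\epsilon_*=\iota^*$. For a complex
$M$ on $S$, adjunction therefore gives a morphism of complexes
$\epsilon^*\iota^*M\to M$. Let $\phi(M)$ be the restriction of its mapping
cone to $\eta$. The cone is acyclic at the closed point, so we get a
functorial distinguished triangle
\begin{equation}\label{triangle}
\epsilon^*\iota^*M\to M\to j_!\phi(M)\to.
\end{equation}
As a complex of Galois modules, $\phi(M)$ is the cone of the specialization
$M_{\bar 0}\to M_{\bar\eta}$.

Let $g:Y\to S$ be a morphism, $y$ a $k$-rational point over $0$, and
$g_{(y)}:Y_{(y)}\to S$ the induced morphism. For $L\in D^+(Y,\Lambda)$, the
stalks of $Rg_{(y)*}L$ at $\bar0$ and $\bar\eta$ are $L_{\bar y}$ and the
cohomology of the Milnor fiber $Y_{(y)}\times_S\bar\eta$. Thus the definition
of vanishing cycles reads
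\begin{equation}\label{stalk}
R\Phi_g(L)_y=\phi(Rg_{(y)*}L).
\end{equation}
For $N\in D^+(T,\Lambda)$, put $\Theta(N)=\phi(Ra_*N)$. By (\ref{stalk}), we
have $\mathcal V_1\conv\mathcal V_2
=\Theta(j_!\mathcal V_1\boxtimes j_!\mathcal V_2)$.

\begin{lemma}\label{constants}
For $M_1,M_2\in D_{ctf}(S,\Lambda)$, the morphisms $M_i\to j_!\phi(M_i)$
induce an isomorphism
$\Theta(M_1\boxtimes M_2)\cong\phi(M_1)\conv\phi(M_2)$.
\end{lemma}

\begin{proof}
We may assume $k$ algebraically closed. Then $\iota^*M_i$ is represented by a
bounded complex of finite free $\Lambda$-modules. Applying (\ref{triangle})
to one factor at a time and using symmetry, we see that it suffices to prove
$\Theta(p_2^*N)=0$ for every constructible sheaf $N$ on $S$. This is a special
case of \cite[Th.\ finitude 2.16]{SGA45}, but there is a direct argument.

Suppose first that $N=\pi_*B$, where $B$ is constant and finite, and
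$\pi:S'\to S$ is either the closed point or the normalization of $S$ in a
finite separable extension of $k(\eta)$. Then $\pi$ is the henselization at a
point $c$ of a morphism $\gamma:C\to\mathbb A^1_k$, where $C$ is a point or a
smooth curve. Since $\pi$ is finite, (A) and (\ref{stalk}) give
$$\Theta(p_2^*N)=R\Phi_{t+\gamma}(B)_{(0,c)}.$$
The function $t+\gamma$ on $\mathbb A^1_k\times C$ is smooth, so this
vanishes by (B).

Any constructible $N$ embeds in $\iota_*N_0\oplus\pi_*N_{\bar\eta}$, where
$\pi$ is the normalization in an extension trivializing $j^*N$. The quotient
$N'$ is constructible, and $\Theta(p_2^*N)\cong\Theta(p_2^*N')[-1]$. The
functor $\Theta$ takes sheaves to $D^{\geq-1}$. By iteration, $\Theta(p_2^*N)$
lies in $D^{\geq e}$ for every $e$, so it is zero.
\end{proof}

Consider $k$-morphisms of noetherian schemes
$$g_i:Y_i\to S,\qquad r_i:Y\to Y_i,\qquad h:Y\to T$$
with $p_ih=g_ir_i$. Let $L_i\in D_{ctf}(Y_i,\Lambda)$, suppose that
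$M_i=Rg_{i*}L_i$ lies in $D_{ctf}(S,\Lambda)$, and put
$L=r_1^*L_1\otimes^Lr_2^*L_2$. The adjunction morphisms $g_i^*M_i\to L_i$ give
$h^*(M_1\boxtimes M_2)\to L$, and hence the K\"unneth morphism
$$\kappa:M_1\boxtimes M_2\to Rh_*L.$$
Applying $\Theta$ and Lemma \ref{constants}, we obtain
\begin{equation}\label{tau}
\tau:\phi(M_1)\conv\phi(M_2)\to\phi(R(ah)_*L).
\end{equation}
Both steps are functorial. So $\tau$ commutes with restriction along any
morphism $(Y',Y_1',Y_2')\to(Y,Y_1,Y_2)$ compatible with $g_i$, $r_i$ and $h$.

Take $Y_i=(X_i)_{(x_i)}$ and $Y=X_{(x)}$, with $h$ induced by
$f_1\times f_2$. By (D) and (\ref{stalk}), for any
$K_i\in D_{ctf}(X_i,\Lambda)$ we get a canonical morphism
$$\tau_x:R\Phi_{f_1}(K_1)_{x_1}\conv R\Phi_{f_2}(K_2)_{x_2}
\to R\Phi_f(K_1\boxtimes^LK_2)_x.$$
It depends only on the $S$-schemes $(X_i)_{(x_i)}$ and the restrictions of
the $K_i$ to them, because $X_{(x)}$ is the henselization at $x$ of
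$(X_1)_{(x_1)}\times_k(X_2)_{(x_2)}$. The theorem reduces to the following
case.

\begin{lemma}\label{key}
Let $f_i$ and $x_i$ be as in Theorem \ref{main}. If $k$ is algebraically
closed and $K_1=K_2=\Lambda$, then $\tau_x$ is an isomorphism.
\end{lemma}

We postpone its proof to \S 3.

\begin{proof}[Proof of Theorem \ref{main}]
(i) As $k$ is perfect, $X_1$ and $X_2$ are smooth over $k$, and so is their
product. A function on a smooth $k$-scheme is smooth exactly where its
differential is nonzero. Now $df=(df_1,df_2)$ vanishes only where both $df_i$
vanish.

(ii) The morphism $\tau_x$ is built from adjunction morphisms and the mapping
cone in (\ref{triangle}). These are compatible with derived reduction from
$R/\lambda^{m+1}$ to $R/\lambda^m$. In view of (D), we may pass to projective
systems and extend scalars to $\Ql$. This defines $\tau_x$ in
$D^b_c(\eta,\Ql)$ for arbitrary $K_i\in D^b_c(X_i,\Ql)$, as a morphism between
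functors that are exact in each variable.

To see that it is invertible when the $K_i$ have lisse cohomology, we may
assume $k$ algebraically closed. By the truncation triangles, we may also
assume that each $K_i$ is a lisse sheaf. Choose a lisse lattice in it with
free stalks. Modulo $\lambda^m$, this lattice restricts on the strictly local
scheme $(X_i)_{(x_i)}$ to a finite sum of copies of $\Lambda$. By Lemma
\ref{key}, $\tau_x$ is an isomorphism modulo every $\lambda^m$, and hence is
an isomorphism.

(iii) Put $\Phi_i=R\Phi_{f_i}(K_i)_{x_i}$ and $V_i=H^{n_i-1}(\Phi_i)$. The
Milnor fiber of $f_i$ at $x_i$ is a filtered inverse limit of affine
$\bar\eta$-schemes of finite type and dimension $\leq n_i-1$. Applying (C) to
the reductions of a lattice, we get $\Phi_i\in D^{\leq n_i-1}$. The same
argument for $a$ shows that the operation $\conv$ takes two representations
to an object of $D^{\leq1}$. It therefore takes $D^{\leq b}\times D^{\leq c}$
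to $D^{\leq b+c+1}$. It follows that the morphism
$$\Phi_1\conv\Phi_2\to V_1[1-n_1]\conv V_2[1-n_2]=(V_1\conv V_2)[2-n]$$
has its fiber in $D^{\leq n-2}$. Thus
$H^{n-1}(\Phi_1\conv\Phi_2)\cong V_1\ast V_2$, and (iii) follows from (ii).
\end{proof}

\section{Proof of Lemma \ref{key}}

In this section $k$ is algebraically closed.

\begin{lemma}\label{model}
Let $Y$ be a smooth $k$-scheme, and let $g:Y\to\mathbb A^1_k$ be flat, and
smooth outside a closed point $y\in g^{-1}(0)$. There are a smooth $k$-scheme
$P$, a projective morphism $q:P\to\mathbb A^1_k$ that is smooth at all but
finitely many points of $q^{-1}(0)$, and a closed point $o\in q^{-1}(0)$,
such that $Y_{(y)}\cong P_{(o)}$ over $S$.
\end{lemma}

\begin{proof}
Let $(\mathcal O,\mathfrak m)$ be the local ring of $Y_{(y)}$, and let
$z=(z_1,\ldots,z_n)$ be \'etale coordinates centered at $y$. By hypothesis,
the ideal $J=(\partial g/\partial z_1,\ldots,\partial g/\partial z_n)$ of
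$\mathcal O$ contains $\mathfrak m^r$ for some $r\geq1$. Let $G$ be the Taylor
polynomial of $g$ of degree $\leq2r+1$. Choose $d\geq2r+2$ invertible in $k$,
and put
$$F=G+Z_1^d+\cdots+Z_n^d\in k[Z_1,\ldots,Z_n].$$

We claim that $g=F(w)$ for a regular system of parameters $w$ of
$\mathcal O$. Let $v$ be the column vector $\nabla F(z)$. Its entries are
congruent to the partial derivatives of $g$ modulo
$\mathfrak m^{2r+1}\subset\mathfrak mJ$, so they generate $J$ by Nakayama's
lemma. Since $g-F(z)\in\mathfrak m^{2r+2}\subset\mathfrak m^2J^2$, we can
write
$$g=F(z)+v^{\top}cv$$
for an $n\times n$ matrix $c$ with entries in $\mathfrak m^2$. Expand
$$F(Z+H)=F(Z)+\nabla F(Z)^{\top}H+H^{\top}Q(Z,H)H,$$
where $Q$ is a matrix of polynomials. Then $g=F(z+uv)$ for any $n\times n$
matrix $u$ over $\mathcal O$ satisfying
$$u+u^{\top}Q(z,uv)\,u=c.$$
This is a system of $n^2$ polynomial equations in $n^2$ unknowns. Modulo
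$\mathfrak m$ it has the solution $u=0$, at which its Jacobian matrix is the
identity. Hensel's lemma gives a solution with entries in $\mathfrak m$, and
the equation shows that they lie in $\mathfrak m^2$. So $w=z+uv$ is a regular
system of parameters, as claimed. It defines an isomorphism
$Y_{(y)}\cong(\mathbb A^n_k)_{(0)}$ carrying $g$ to $F$.

Let $P\subset\mathbb P^n_k\times\mathbb A^1_k$ be the hypersurface
$$Z_1^d+\cdots+Z_n^d+Z_0^d\,G(Z_1/Z_0,\ldots,Z_n/Z_0)=tZ_0^d,$$
and let $q$ be the projection to the $t$-line. The open set $Z_0\neq0$ of $P$
is $\mathbb A^n_k$, and $q=F$ on it. Let $o$ be its origin. At a point with
$Z_0=0$, the derivatives of the equation with respect to $Z_1,\ldots,Z_n$ are
$dZ_1^{d-1},\ldots,dZ_n^{d-1}$. They are not all zero, so $q$ is smooth
there. Hence $P$ is smooth over $k$. The locus in $q^{-1}(0)$ where $q$ is not
smooth is closed in $\mathbb P^n_k$ and contained in $\mathbb A^n_k$, so it is
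finite.
\end{proof}

\begin{lemma}\label{sum}
Let $b:W\to S$ be either $\mathrm{id}_S$ or $a:T\to S$. Let $h:Y\to W$ be
proper with closed fiber $Y_0$, and put $g=bh$. Suppose that the restriction
of $R\Phi_g(\Lambda)$ to $Y_0$ vanishes outside a finite set $A$ of closed
points. Then restriction to the henselizations $Y_{(y)}$ gives an isomorphism
$$\phi(Rg_*\Lambda)\cong\bigoplus_{y\in A}R\Phi_g(\Lambda)_y.$$
\end{lemma}

\begin{proof}
The morphism is defined on $\eta$ by (\ref{stalk}), and it suffices to
consider its stalk at $\bar\eta$. Let $\bar\jmath:Y\times_S\bar\eta\to Y$ be
the projection, and let $C$ be the cone of $\Lambda\to R\bar\jmath_*\Lambda$.
On $Y_0$ it agrees with $R\Phi_g(\Lambda)$. The stalk of our morphism is the
restriction map
$$R\Gamma(Y,C)\to\bigoplus_{y\in A}R\Gamma(Y_{(y)},C)=\bigoplus_{y\in A}C_y.$$
By hypothesis the target is $R\Gamma(Y_0,C)$. Since $W$ is strictly local and
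$h$ is proper, the map is an isomorphism by (A).
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Choose $q_i:P_i\to\mathbb A^1_k$ and $o_i$ for $(f_i,x_i)$ as in Lemma
\ref{model}. Let $A_i\subset q_i^{-1}(0)$ be a finite set of closed points
containing $o_i$ and all points of this fiber where $q_i$ is not smooth. Let
$$g_i:Y_i\to S,\qquad h:Y\to T$$
be the base changes of $q_i$ and of
$q_1\times q_2:P_1\times_kP_2\to\mathbb A^2_k$. They are proper, and the closed
fiber of $h$ is $Y_0=q_1^{-1}(0)\times q_2^{-1}(0)$. The function $q=q_1+q_2$
has differential $(dq_1,dq_2)$, so it is smooth at the points of $Y_0$ outside
$A_1\times A_2$. By (B), Lemma \ref{sum} applies to $g_1$, $g_2$ and $h$.

For each $y=(y_1,y_2)\in A_1\times A_2$, restrict from $(Y,Y_1,Y_2)$ to the
henselizations at $y$, $y_1$ and $y_2$. The functoriality of (\ref{tau}) gives
a commutative square
$$\begin{array}{ccc}
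\phi(Rg_{1*}\Lambda)\conv\phi(Rg_{2*}\Lambda)
&\xrightarrow{\ \ \tau\ \ }&\phi(R(ah)_*\Lambda)\\[4pt]
\big\downarrow&&\big\downarrow\\[4pt]
\displaystyle\bigoplus_{y\in A_1\times A_2}
R\Phi_{q_1}(\Lambda)_{y_1}\conv R\Phi_{q_2}(\Lambda)_{y_2}
&\xrightarrow{\ \oplus\tau_y\ }&
\displaystyle\bigoplus_{y\in A_1\times A_2}R\Phi_q(\Lambda)_y.
\end{array}$$
The vertical arrows are isomorphisms by Lemma \ref{sum}. We have
$Y=(Y_1\times_{S,p_1}T)\times_T(Y_2\times_{S,p_2}T)$, so by (A) the morphism
$$\kappa:Rg_{1*}\Lambda\boxtimes Rg_{2*}\Lambda\to Rh_*\Lambda$$
is an isomorphism. Hence the top arrow is an isomorphism, and so is every
$\tau_y$. The isomorphisms $(X_i)_{(x_i)}\cong(P_i)_{(o_i)}$ identify $\tau_x$
with $\tau_{(o_1,o_2)}$. This proves the lemma.
\end{proof}

The models were used only to check that $\tau_x$ is invertible. The morphism
itself was defined over $k$ in \S 2, without any choice.

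\section{Questions and conjectures}

A conjecture of Deligne, recorded in \cite[\S 4]{F}, extends Theorem
\ref{main} to torsion coefficients, to more general maps in place of the
addition, and to schemes and complexes that are singular at $x_i$. These
extensions are treated in \cite[\S 4]{I}.

Our argument reaches some of them. It works directly with coefficients in
$\Lambda$, and it never uses that the characteristic is positive. Moreover,
$a$ may be any local $k$-morphism $T\to S$ whose two partial derivatives are
nonzero at the origin, since this suffices for the smoothness assertions in
the proofs of Lemmas \ref{constants} and \ref{key}.

It does not cover singular schemes or coefficients, because Lemma \ref{model}
concerns only a function on a smooth scheme. This leaves a question: can a
pair $(Y,L)$ that is locally acyclic over $S$ outside one point always be
realized, near that point, in a proper family that is locally acyclic outside
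finitely many points?

\end{document}
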